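# Logarithmic roughness of characteristic Lyapunov vectors in chaotic time-delayed systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of delayed and extended chaotic systems suggest that the logarithms of characteristic Lyapunov vectors have a structure factor $k^{-\gamma}$ at long wavelengths, with a universal exponent $\gamma\approx1.2$. We prove that this law fails for a scalar, deterministic delayed map in the limit of weak coupling. For large delay $\tau$, the squared width of the $n$th surface is at most of order $\tau\ln^2 n/n$. Its longest Fourier mode carries a fraction $n^{-1+o(1)}$ of the power of the same mode of the main vector. Hence $\gamma=1$ up to logarithms. The proof rests on an exact variance identity that reduces the problem to the Jacobi ensemble of random matrices.

## I. Introduction

A dynamical system with one long delay can be read as a one-dimensional medium whose length is the delay [1]. In this picture the logarithm of a Lyapunov vector (LV) is a rough surface. For the main LV the structure factor decays as $k^{-2}$, as in the Kardar-Parisi-Zhang equation [2].

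The other characteristic (covariant) LVs are less well understood. Pazó and López [3] computed them for delay-differential equations. They found a crossover at $k_n^\times\approx2\pi n/\tau$ from $k^{-2}$ to $k^{-\gamma}$, with $\gamma\approx1.2$. The same value had been measured in several extended systems [4], and it has since been regarded as universal. It enters the scaling theory of Lyapunov-exponent fluctuations [5], and it has been linked numerically to excited states of directed polymers in Ref. [6], where its origin is described as open. Recent work on non-crossing polymers [7] concerns Lyapunov exponents and free energies rather than the vectors. We know of no published proof that determines $\gamma$.

In this paper we determine $\gamma$ for a chaotic delayed map at weak coupling. We obtain $\gamma=1$, and we bound the possible logarithmic correction.

Several ingredients come from earlier work. The weak-coupling limit goes back to Daido and to its treatment by directed polymers [8]. We use a Burke property to compute a variance, as in solvable polymer models [9,10]. Our refactorization of difference operators and our energy are versions of Frieden's geometric $R$-matrix and coenergy [11]. Our stationary measure is built from the Marsh-Rietsch potential [12]. Logarithmic roughness is also what renormalization arguments suggest for disordered line arrays and their dislocations [13]. The new steps are the representation of $g_n$ in Sec. IV, the variance identity of Sec. V, and the resulting bounds.

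## II. Weakly coupled delayed maps

We consider the map
$$y_t=f\big(y_{t-\tau}+\epsilon\,y_{t-1}\bmod 1\big),\qquad y_t\in[0,1).\tag{1}$$
Here $f(s)=s/\rho$ for $s<\rho$ and $f(s)=(s-\rho)/(1-\rho)$ otherwise, with $0<\rho<1$ and $\rho\ne1/2$. Infinitesimal perturbations obey
$$z_t=w_t\,(z_{t-\tau}+\epsilon z_{t-1}),\tag{2}$$
where $w_t$ is the slope of $f$ used at time $t$.

Suppose the last $\tau$ values of $y$ are independent and uniform. The argument of $f$ is then uniform and independent of the $\tau-1$ values that are kept. The new state is therefore uniform, and independent of the branch used. So Lebesgue measure is invariant, and under it the $w_t$ are exactly independent and identically distributed (i.i.d.). Below we only use that they are positive and i.i.d., with $0<\sigma^2=\operatorname{Var}\ln w<\infty$.

We write $t=x+\theta\tau$ and regard $x=1,\dots,\tau$ as a site of a ring. The $n$th characteristic LV $g_n$ defines the surface $h_n(x)=\ln|g_n(x)|$. An overline denotes the average over $x$, brackets denote expectation, and $K=\ln(1/\epsilon)$.

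To state the result, let $t_1,\dots,t_q\in[0,1]$ follow the Jacobi ensemble, with density proportional to
$$\prod_{i<j}(t_i-t_j)^2\prod_i t_i^{\,p-q}(1-t_i)^{\tau-p-q}.\tag{3}$$
Set $\Phi_{pq}=\tau\sum_i\sqrt{t_i}$ and $v_{pq}=\operatorname{Var}\Phi_{pq}$.

**Theorem.** *For every $\epsilon>0$ the Lyapunov spectrum of (2) is simple. For $n\le\tau/2$, the surface $(h_n-\overline{h_n})/K$ converges in law as $\epsilon\to0$ to a bounded random profile $V_n$, whose law depends only on $n$ and $\tau$. Define*
$$S_n(k)=\frac1\tau\Big\langle\Big|\sum_xe^{ikx}V_n(x)\Big|^2\Big\rangle,\qquad W_n^2=\big\langle\overline{V_n^2}\big\rangle=\frac1\tau\sum_kS_n(k).$$

*(i) For $k\neq0$, $S_1(k)=\tau/[4(\tau+1)\sin^2(k/2)]$ and*
$$\frac{S_n(k)}{S_1(k)}\ge\frac{\big[\sqrt{n(\tau-n)}-\sqrt{(n-1)(\tau-n+1)}\,\big]^2}{\tau-1}.$$

*(ii) For $2\le n\le\tau/2$,*
$$2W_n^2\le v_{n,n}+v_{n-1,n-1}-2v_{n,n-1}.$$

*(iii) For $n\ge2$,*
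$$\limsup_{\tau\to\infty}\frac{W_n^2}{\tau}\le\frac{\ln^2n+O(\ln n)}{8\pi^2n},\qquad\liminf_{\tau\to\infty}\frac{\langle\max_xV_n\rangle}{\sqrt\tau}\ge\frac{\ln n+O(1)}{4\pi\sqrt n}.$$

Take $k_1=2\pi/\tau$ and use $2S_n(k_1)\le\tau W_n^2$. Every limit point as $\tau\to\infty$ then satisfies
$$1\le 4n\,\frac{S_n(k_1)}{S_1(k_1)}\le\ln^2n+O(\ln n).\tag{4}$$
A crossover from $k^{-2}$ to $k^{-\gamma}$ at $2\pi n/\tau$, as reported in Ref. [3], gives $S_n(k_1)/S_1(k_1)\sim n^{\gamma-2}$. Equation (4) is compatible only with $\gamma=1$.

## III. Lyapunov vectors at weak coupling

### A. Simplicity of the spectrum

Consider i.i.d. invertible matrices $J$ with $\ln\|J^{\pm1}\|$ integrable. If their support generates a Zariski-dense subgroup of $GL_\tau$, their Lyapunov exponents are distinct [14].

The companion matrices of (2) are $J(w)=\operatorname{diag}(w,1,\dots,1)J(1)$. Since $w$ takes at least two positive values, the Lie algebra $\mathfrak g$ of the Zariski closure contains $e_1e_1^T$. Fix $J$ in the support. Then $\mathfrak g$ contains the projectors $\pi_k=u_k\phi_k$, where $u_k=J^ke_1$ and $\phi_k=e_1^TJ^{-k}$.

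If $X\in\mathfrak g$, so is its $\operatorname{ad}\pi_k$-eigencomponent $\pi_kX(1-\pi_k)$. Because $\phi_ku_{k+1}=J_{11}\ne0$, it follows that $u_{k+1}\phi_l\in\mathfrak g$ implies $u_k\phi_l\in\mathfrak g$. Thus $u_k\phi_l\in\mathfrak g$ for all $k\le l$. These span all matrices, since $e_1$ is cyclic for $J$ and $J^T$. The spectrum is therefore simple.

### B. Reduction to non-crossing paths

For a space $a$ of functions with basis $\alpha=(\alpha_1,\dots,\alpha_p)$ and a set $Y$ of $p$ sites, let $P_a(Y)=\det[\alpha_i(y)]_{y\in Y}$.

Let $A_p$ be the span of the first $p$ backward LVs and $B_q$ the span of the first $q$ forward LVs. They depend on past and future multipliers respectively, so they are independent. The vector $g_n$ spans $A_n\cap B_{n-1}^\perp$ [15]. With bases $\alpha$ and $\beta$, the Cauchy-Binet formula gives
$$g_n(x)=\det\Big[\alpha(x),\sum_y\alpha(y)\otimes\beta(y)\Big]=\sum_{Y\not\ni x}\pm P_{A_n}(Y\cup x)\,P_{B_{n-1}}(Y).\tag{5}$$

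To describe the limit of these minors, put independent Brownian motions $X_x(s)$, $0\le s\le1$, on the sites. A *history* consists of $p$ particles, each of which may jump from $x$ to $x+1$ when that site is empty. Several jumps may occur in succession at one instant. The *value* of a history is the sum of the Brownian increments collected by the particles, minus the number $m$ of jumps.

Let $\Pi(Z,Y)$ be the largest value of a history from $Z$ to $Y$. Iterating
$$F(Y)\mapsto\max_Z\,[F(Z)+\Pi(Z,Y)]\tag{6}$$
with fresh Brownian motions defines a Markov chain on functions modulo constants.

**Lemma 1.** *(a) The chain has a unique stationary law. A sample $F_p$ is rotation invariant in law, and one jump lowers $F_p$ by at most 1. If $R\not\equiv-\infty$ is independent of $F_p$ and takes values in $[-\infty,\infty)$, then $F_p+R$ almost surely has a unique maximizer.*

*(b) If the law of a $p$-dimensional subspace $a$ is stationary under (2), then $K^{-1}\ln|P_a|\to F_p$ in law, modulo constants.*

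*Proof.* A history collects $m+p$ increments, over intervals of total length $p$. Choose $\delta$ so that increments over intervals shorter than $\delta$ are below $1/4$. At most $p/\delta$ intervals are longer. The value is therefore at most $C-3m/4$ with $C$ finite, and optimal histories exist.

*Absence of ties.* Fix $F$ and $R$, and maximize $F(Z)+\text{value}+R(Y)$ over histories. Add a drift to one $X_x$ on a rational interval. The maximum is convex in this drift, and the corresponding Gaussian coordinate has a density. So the maximum is almost surely differentiable at zero drift, and all optimal histories occupy the same sites at almost all times.

No optimal history jumps at time 0. Jumps that return to the same configuration only lower the value. Otherwise, postponing the initial jumps to time $s$ changes the value by a nondegenerate Brownian motion, which is positive for arbitrarily small $s$. The same holds at time 1. Hence the optimal $Z$, $Y$ and $m$ are unique.

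*Uniqueness of the stationary law.* With positive probability, $|X_x(s)-cs\mathbf 1_{x\le p}|\le1/8$ for all $x$ and $s$. On this event a history that spends time $u$ away from $Y_0=\{1,\dots,p\}$ has value at most $c(p-u)+p/4$. Going to $Y_0$ at once and leaving at time 1 gives $cp-O(p\tau)$.

For large $c$, any two optimal histories are thus in $Y_0$ at a common time, where they can exchange tails. So $\Pi(Z,Y)$ is a function of $Z$ plus a function of $Y$, and the chain forgets its initial state. This gives a unique stationary law, which is rotation invariant. The bound for one jump holds because jumps are allowed at time 1. This proves (a).

*Convergence.* The update $z(x)\leftarrow w[z(x)+\epsilon z(x-1)]$ acts on minors by keeping the particles in place or moving one from $x-1$ to $x$. Over $\lfloor K^2/\sigma^2\rfloor$ delay intervals, the transfer matrix of the minors is a sum over discrete histories with weights $\pm\epsilon^m\prod w$. The sign is $(-1)^{p-1}$ for each jump from $\tau$ to 1, so it is determined by $(Z,Y,m)$.

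By Donsker's theorem, the sums of $(\ln w-\langle\ln w\rangle)/K$ at the $\tau$ sites converge to the $X_x$. There are at most $(\mathrm{const}\cdot K^2)^m$ histories with $m$ jumps. After removing a common factor, $K^{-1}$ times the logarithm of their total weight therefore converges to their optimal value. The bound $C-3m/4$ holds for the walks with tight $C$, so large $m$ is negligible.

Normalize $K^{-1}\ln|P_a|$ to have maximum 0. Along a subsequence it converges in law to some $F$ with values in $[-\infty,0]$, independent of the $X_x$. Since there are no ties, for each $Y$ one pair $(Z,m)$ dominates by a power of $\epsilon$, and the signs cause no cancellation. The evolved minors thus converge to (6). Hence $F$ is stationary, which proves (b). ∎

The adjoint dynamics reads the same histories backward. So $K^{-1}\ln|P_{B_q}|$ converges to a mirror image $F_q^*$, distributed as $Y\mapsto F_q(-Y)$. By Lemma 1(a), one term dominates (5). This proves the convergence asserted in the Theorem, with
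$$V_n(x)=\max_{Y\not\ni x}\big[F_n(Y\cup x)+F^*_{n-1}(Y)\big]+\text{const},\tag{7}$$
where $F_n$ and $F_{n-1}^*$ are independent. Thus $V_n(x)$ is the optimal value of an array of lines with a dislocation at $x$.

## IV. An auxiliary ring with explicit stationary state

Since (7) does not depend on the multipliers, we can study it in a convenient model.

### A. Stationary measure

Let $(Tz)(x)=z(x-1)$, and let $\mathbb V_\kappa$ be the space of sequences with $z(x+\tau)=\kappa z(x)$. For a $p$-dimensional space $a$, define the Wronskian $D_x(a)=P_a([x-p+1,x])$. If $a\subset\mathbb V_\kappa$ and no $D_x(a)$ vanishes, then $a$ is the kernel of a unique operator with periodic coefficients
$$L_a=T^p-\chi_xT^{p-1}+\cdots,\qquad\chi_x=\frac{P_a(\{x-p\}\cup[x-p+2,x])}{D_x(a)}.$$
Row reduction gives Crum's formula,
$$D_x(a\oplus b)=\pm D_x(a)\,D_x(L_ab),\tag{8}$$
with a sign independent of $x$.

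Set $U(a)=\sum_{x=1}^\tau\chi_x$ and $\omega=\Omega/\prod_{x=1}^\tau|D_x|$. Here $\Omega$ is the standard $SL_\tau$-invariant volume of weight $\tau$ on the Grassmannian, that is, Lebesgue measure in an affine chart. A linear map multiplies $\Omega$ by the $p$th power of its determinant.

Let $\mu_p$ be the probability measure proportional to $e^{-\epsilon U}\omega$ on the subspaces of $\mathbb V_{(-1)^{p-1}}$ whose minors are all positive. Equation (17) below shows that it is normalizable.

The noise is the operator $L_c=T-\xi_x/\epsilon$. The $\xi_x$ are independent standard exponential variables, conditioned on $\prod_x\xi_x>2\epsilon^\tau$. Its kernel $c$ is a positive line in $\mathbb V_{\kappa'}$ with $\kappa'<1/2$. Given $\kappa'$, the law of $c$ is proportional to $e^{-\epsilon U}\omega$.

The dynamics is $a_{t+1}=L_{c_t}^{-1}a_t$, with i.i.d. $c_t$. Up to a constant factor it reads $z'(x)=\xi_x^{-1}[z(x)+\epsilon z'(x-1)]$. This is (2) with $w=1/\xi$, closed on a ring.

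On $\mathbb V_{(-1)^{p-1}}$, the $p\times p$ minors of this map are, up to a common factor, the positive weights of the moves in which the particles sweep disjoint arcs. This follows from Jacobi's complementary-minor formula for the bidiagonal matrix $L_c$. The conditioning is negligible over $O(K^2)$ steps, so the proof of Lemma 1(b) applies unchanged.

**Lemma 2.** *The measure $\mu_p$ is stationary. In the stationary state, define $c'_t$ by*
$$L_{a_t}L_{c_t}=L_{c'_t}L_{a_{t+1}}.\tag{9}$$
*Then the $c'_t$ are i.i.d. with the law of $c$, and $(c'_s)_{s<t}$ is independent of $a_t$.*

*Proof.* Fix $\kappa'$ and let $\kappa=(-1)^{p-1}$. Put $a'=L_c^{-1}a$ and $c'=L_{a'}c$. Then $L_aL_c=L_{c'}L_{a'}$, since both operators have kernel $a'\oplus c$. The map $(a,c)\mapsto(a',c')$ is injective. The space $a'$ is positive, and so is $c'$ by (8). Comparing subleading coefficients gives $U(a)+U(c)=U(a')+U(c')$.

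The determinant of $L_c$ on $\mathbb V_\kappa$ is $\pm(1/\kappa-1/\kappa')$. The determinant of $L_{a'}$ on $\mathbb V_{\kappa'}$ is $\pm(1/\kappa-1/\kappa')^p$, because it is a monic polynomial of degree $p$ in $1/\kappa'$, up to sign, with a $p$-fold zero at $1/\kappa$. In the coordinates $(a',c)$, Eq. (8) then gives
$$\omega(a)\,\omega(c)=\Big|\frac1\kappa-\frac1{\kappa'}\Big|^p\frac{\Omega(a')\,\Omega(c)}{\prod_x|D_x(a'\oplus c)|}=\omega(a')\,\omega(c').$$
An injective map that preserves a probability density preserves the measure. The remaining claims follow by induction on $t$. ∎

### B. Commutation in law

**Lemma 3.** *Let $p=q+1$, and let $a\sim\mu_p$ and $b\sim\mu_q$ be independent. Then $L_aL_b$ and $L_bL_a$ have the same law. Consequently, refactorizing either product in the opposite order gives independent factors with laws $\mu_p$ and $\mu_q$.*

*Proof.* Drive stationary spaces $a_t\sim\mu_p$ and $b_t\sim\mu_q$ with the same noise. Long products of the matrices of minors are strictly positive. By the Perron-Frobenius theorem for random products [16], $a_t$ and $b_t$ are the leading Oseledets subspaces and are functions of the past noise.

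The operator $L_{a_t}$ is invertible on $\mathbb V_{(-1)^{q-1}}$, since the two values of $\kappa$ differ. By (9), it is a stationary conjugacy between the dynamics driven by $c$ and by $c'$. So $L_{a_0}b_0$ is the leading subspace for $c'$. By Lemma 2, it has law $\mu_q$ and is independent of $a_0$.

Thus $L_{a_0\oplus b_0}=L_{L_{a_0}b_0}L_{a_0}$ has the law of $L_bL_a$. Exchanging the roles of $a$ and $b$, it also has the law of $L_aL_b$. Each factorization is determined by the product, whose kernel splits according to $\kappa$. ∎

### C. Lyapunov vectors as ratios of Wronskians

Let $b\sim\mu_q$ have basis $\beta$. Define $\beta^*(x)\in\mathbb R^q$ by $\beta^*(x)\cdot\beta(x-j)=\delta_{jq}$ for $j=1,\dots,q$, and let $b^*$ be the span of its components. The matrix $\beta^*(x+i)\cdot\beta(x-j)$, with $1\le i\le q$ and $0\le j<q$, is antitriangular with unit antidiagonal. Hence $|D_{x+q}(b^*)D_x(b)|=1$.

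For any sequence $u$, define $Q(x)$ by $u(x-j)=Q(x)\cdot\beta(x-j)$ for $0\le j<q$. Then
$$Q(x-1)-Q(x)=(L_bu)(x)\,\beta^*(x).\tag{10}$$
Summing (10) for $u$ of finite support shows that $b^*$ is the kernel of the transpose $L_b^T$.

The transpose of (9) gives $b_t^*=(L_{c'_t}^T)^{-1}b^*_{t+1}$, where $b_{t+1}$ is independent of $c'_t$. The law of $b^*$ is therefore stationary for the mirrored dynamics. By Lemma 1, $K^{-1}\ln|P_{b^*}|\to F_q^*$.

Now take an independent $a\sim\mu_p$ with basis $\alpha$, where $p=q$ or $p=q+1$. Set
$$M_x=\sum_{y=x+1}^{x+\tau}\alpha(y)\otimes\beta^*(y),\qquad G_x=\begin{cases}\det M_x,&p=q,\\ \det[\alpha(x),M_x],&p=q+1.\end{cases}$$
Since $a$ has a density, $G_x\neq0$ almost surely. Define the *energy*
$$E_x=\ln|G_x|-\ln|D_x(a)\,D_{x+q}(b^*)|.$$

We expand $G_x$ as in (5) and apply Lemma 1. For $p=q+1$, the profile $K^{-1}\ln|G_x|$ converges to $V_p(x)$ modulo constants. In both cases, for each $x$, $E_x/K$ converges in law to the bounded variable
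$$\mathcal E_{pq}=\max_Y\big[F_p(Y^+)+F_q^*(Y)\big]-F_p([\tau-p+1,\tau])-F_q^*([1,q]).\tag{11}$$
Here $Y^+=Y$ if $p=q$, and $Y^+=Y\cup\{\tau\}$ with $\tau\notin Y$ if $p=q+1$.

These quantities are ratios of Wronskians. Let $u=(u_1,\dots,u_p)$ solve $L_bu=\alpha$. By (10), $Q(x)-Q(x+\tau)=M_x$.

*Case $p=q+1$.* Take $u$ in $\mathbb V_{(-1)^{p-1}}$. Then $Q(x+\tau)=-Q(x)$, so $Q(x)=M_x/2$. In $D_x(u)$ we may replace the row $u(x-q)$ by $\alpha(x)$. This and (8) give
$$\ln\Big|\frac{D_x(u)}{D_x(b)}\Big|=\ln|G_x|-q\ln2,\qquad\ln\Big|\frac{D_x(b\oplus u)}{D_x(b)D_x(u)}\Big|=-E_x+q\ln2.\tag{12}$$

*Case $p=q$.* Here $M=M_x$ does not depend on $x$. Let $\mathcal Nu(x)=(-1)^{p-1}u(x+\tau)-u(x)$. Then $\mathcal Nu=-M\beta$, and (8) gives
$$\ln\frac{|D_x(\mathcal Nu,u)|}{D_x(\mathcal Nu)^2}=-E_x.\tag{13}$$

## V. Long-range correlations of Lyapunov vectors

### A. A variance identity

Let $p=n$ and $q=n-1\ge1$. Consider a product of four independent operators,
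$$L=L_{a_2}L_{b_2}L_{a_1}L_{b_1},\qquad a_i\sim\mu_p,\quad b_i\sim\mu_q.$$
By Lemma 3, $L$ can be refactorized in any order of the two types, and in each order the four factors are independent with the same laws.

Translation by $\tau$ splits $\ker L$ into two generalized eigenspaces, of dimensions $2p$ and $2q$. A factor of one type commutes with translation and is invertible on the generalized eigenspace of the other type. By the case $p=q$ above, the two parts therefore have bases $(\mathcal N\psi,\psi)$ and $(\mathcal N\psi',\psi')$ with $\mathcal N^2=0$. Here $\psi$ consists of $p$ functions and $\psi'$ of $q$ functions, and $\mathcal N$ carries the sign appropriate to each type.

For $0\le i,j\le2$, take the first $i$ blocks of $(\mathcal N\psi',\psi')$ and the first $j$ blocks of $(\mathcal N\psi,\psi)$. These functions span the kernel of every right factor of $L$ made of $i$ operators of order $q$ and $j$ of order $p$. Let $\ell_{ij}(x)$ be the logarithm of the modulus of their Wronskian, with $\ell_{00}=0$.

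By (8), right factors can be stripped off. Every second difference of $\ell_{ij}$ is then one of the energies in (12) or (13). Define
$$\begin{aligned}I&=(\ell_{02}-2\ell_{01}+\ell_{00})-(\ell_{22}-2\ell_{12}+\ell_{02}),\\ I'&=(\ell_{22}-2\ell_{21}+\ell_{20})-(\ell_{20}-2\ell_{10}+\ell_{00}).\end{aligned}$$
For $I$, use the ordering with both operators of order $p$ on the right. For $I'$, use the ordering with both on the left. By (13), each of $I$ and $I'$ is the difference of two independent energies, of types $(q,q)$ and $(p,p)$.

Direct addition gives
$$\tfrac12(I+I')=(\ell_{12}-\ell_{21})-(\ell_{01}-\ell_{10}),\tag{14}$$
$$\tfrac12(I-I')=(\ell_{11}+\ell_{00}-\ell_{10}-\ell_{01})-(\ell_{22}+\ell_{11}-\ell_{21}-\ell_{12}).\tag{15}$$
In each line, one bracket is a function of $(a_1,b_1)$ and the other of $(a_2,b_2)$, up to constants in (14). By (12), the right side of (14) is the difference of two independent copies of $\ln|G_x|$, plus a term independent of $x$. The right side of (15) is the difference of two independent energies of type $(p,q)$.

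Divide by $K$ and take a joint subsequential limit in law. Linear relations and independence survive, and all limits are bounded. Let $H(x)$ be the limit of (14). The parallelogram law gives, for every $x$,
$$\operatorname{Var}H(x)=\operatorname{Var}\mathcal E_{pp}+\operatorname{Var}\mathcal E_{qq}-2\operatorname{Var}\mathcal E_{pq}.\tag{16}$$

On the other hand, $H-\overline H$ is the difference of two independent copies of $V_n$. Rotation invariance gives $\langle V_n(x)\rangle=0$, and $\langle H(x)\rangle$ does not depend on $x$. Therefore
$$2W_n^2=\big\langle\overline{(H-\overline H)^2}\big\rangle\le\operatorname{Var}H(x).$$
Part (ii) will follow once we show that $\operatorname{Var}\mathcal E_{pq}=v_{pq}$.

### B. Distribution of the energy

For $a\sim\mu_p$ and $Y\subset[1,\tau]$, put $\tilde P(Y)=\epsilon^{-\sum_{y\in Y}y}P_a(Y)$. Define
$$\Delta_i(y)=\tilde P\big([y-i+1,y]\cup[\tau-p+i+1,\tau]\big),\qquad\lambda_i(y)=\ln\frac{\Delta_i(y)}{\Delta_{i-1}(y)},$$
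with $\lambda_i(y)$ taken for $1\le i\le p$ and $i\le y<\tau-p+i$.

We use the following facts about the rectangles chart [12], written here with the sites in reverse order. The $\lambda_i(y)$ are global coordinates on the positive Grassmannian. In them $\omega$ is Lebesgue measure, and
$$\epsilon U=e^{\lambda_1(\tau-p)}+\epsilon^\tau e^{-\lambda_p(p)}+\sum e^{\lambda_i(y-1)-\lambda_i(y)}+\sum e^{\lambda_{i+1}(y+1)-\lambda_i(y)}.\tag{17}$$
The sums run over all pairs for which both coordinates are defined.

Set $\Lambda_i(y)=\tau+\lambda_i(y)/K$. Extend it by $0$ for $y<i$ and by $\tau$ for $y\ge\tau-p+i$. By dominated convergence, as $\epsilon\to0$ it becomes uniform on the polytope
$$0\le\Lambda_i(y-1)\le\Lambda_i(y)\le\tau,\qquad\Lambda_{i+1}(y+1)\le\Lambda_i(y).$$
This is the continuum version of the set of semistandard rectangular tableaux with $p$ rows and $\tau$ letters. The number $m_{iy}=\Lambda_i(y)-\Lambda_i(y-1)$ is the amount of letter $y$ in row $i$.

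Place $m_{iy}$ in row $i$, counted from the top, and column $y$ of an array. Let $\Gamma(Y)$ be the largest weight of $p$ disjoint up-right paths from the first column to the cells $(1,y)$, $y\in Y$. We claim that
$$F_p(Y)+\sum_{y\in Y}y=\Gamma(Y)+\text{const}.\tag{18}$$

First forbid horizontal steps into cells with $y>\tau-p+i$, and give each cell the weight $e^{Km_{iy}}$. By the Lindström-Gessel-Viennot lemma, the sums over path families are the minors of a positive subspace. For the set defining $\Delta_i(y)$ there is exactly one family, and its logarithmic weight is $K[\sum_{j\le i}\Lambda_j(y)+(p-i)\tau]$. This subspace thus has coordinates $\lambda$, and its minors are proportional to $\tilde P$. Letting $\epsilon\to0$ proves (18) for the restricted paths.

The forbidden steps only move endpoints to the right through cells of zero weight. They give no gain, because the left side of (18) is nondecreasing under such moves by Lemma 1(a). This proves (18).

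The array of $F_q^*$ is a half-turn of such an array, which is again a uniform rectangular tableau. Stack it above the array of $F_p$. Up to a constant, the maximum in (11) is the largest weight of $p$ disjoint paths from the bottom $p$ cells of the first column to the top $p$ cells of the last. By Greene's theorem [17], this is the total length of the first $p$ rows of the product of the two tableaux.

For integer tableaux with rows of length $N$, the Littlewood-Richardson rule shows that the product has shape
$$(N+s_1,\dots,N+s_q,\ N^{p-q},\ N-s_q,\dots,N-s_1),\qquad N\ge s_1\ge\dots\ge s_q\ge0.$$
Here $N^{p-q}$ denotes $p-q$ rows of length $N$. Each shape has multiplicity one, so its probability is proportional to the dimension of the corresponding representation of $GL_\tau$. As $N\to\infty$, Weyl's formula gives the density
$$\prod_{i<j}(s_i^2-s_j^2)^2\prod_is_i^{1+2(p-q)}(N^2-s_i^2)^{\tau-p-q}.$$
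With $t_i=(s_i/N)^2$ this is (3). Collecting the constants in (11) and (18), we obtain
$$\mathcal E_{pq}\overset{d}{=}\Phi_{pq}-\binom p2-\binom{q+1}2.\tag{19}$$
This proves part (ii).

### C. Lower bounds

Let $f_p(x)=F_p([x-p+1,x])$. By (18), $f_p(x)-f_p(x-1)=\sum_im_{ix}-p$. These increments sum to zero, and they are exchangeable because Schur functions are symmetric.

Removing the last letter from a tableau and applying Weyl's formula shows that $\sum_im_{ix}/\tau$ has the law $\mathrm{Beta}(p,\tau-p)$. Each increment thus has variance $p(\tau-p)/(\tau+1)$. The structure factor of $f_p$ is therefore
$$\frac{p(\tau-p)}{\tau-1}\cdot\frac{\tau}{4(\tau+1)\sin^2(k/2)}.$$
For $p=1$ this is $S_1$.

In the first identity of (12), $b$ has law $\mu_{n-1}$, and the span of $u$ has law $\mu_n$ by Lemma 3. So $V_n=f_n-f_{n-1}+\text{const}$ in a suitable coupling. The triangle inequality in $L^2$ gives part (i).

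To bound the height of the peak, choose nested bases of $A_{n-1}\subset A_n$ and $B_{n-1}\subset B_n$. Let $M^{(j)}$ be the matrix of scalar products between $A_j$ and $B_j$. Let $\tilde g_n$ be given by (5) with $A$ and $B$ exchanged. The Schur complement formula gives
$$\sum_xg_n(x)\tilde g_n(x)=\pm\det M^{(n)}\det M^{(n-1)}.$$
Hence $\tau\max|g_n|\max|\tilde g_n|\ge|\det M^{(n)}\det M^{(n-1)}|$.

Normalize each of the four spaces so that the logarithms of its minors on intervals average to zero. Then $K^{-1}\overline{\ln|g_n|}$, $K^{-1}\overline{\ln|\tilde g_n|}$ and the two terms $K^{-1}\ln|\det M^{(j)}|$ converge to energies (11) averaged over rotations. Take a joint subsequential limit and then expectations. By (19),
$$2\langle\max V_n\rangle\ge\langle\Phi_{n,n}\rangle+\langle\Phi_{n-1,n-1}\rangle-2\langle\Phi_{n,n-1}\rangle-1.\tag{20}$$

## VI. Large delays and the value of the exponent

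As $\tau\to\infty$, the variables $x_i=\tau t_i$ tend to the Laguerre ensemble with weight $x^{p-q}e^{-x}$. By dominated convergence, the moments of $\Phi_{pq}/\sqrt\tau$ converge to those of $\sum_i\sqrt{x_i}$. The generating function of this sum is proportional to the Hankel determinant
$$Z_{pq}(\eta)=\det\Big[\int_0^\infty x^{i+j+p-q}e^{-x+\eta\sqrt x}\,dx\Big]_{0\le i,j<q}.$$

Let $\pi_j(x;\eta)$ be the orthonormal polynomials for the weight $e^{-x+\eta\sqrt x}$, and let $q=n-1$. Their determinantal formula gives
$$\pi_q(0;\eta)^2=\frac{Z_{n,n-1}^2}{Z_{n,n}\,Z_{n-1,n-1}}.$$
The right side of (20), divided by $\sqrt\tau$, therefore tends to $\delta_n=-\partial_\eta\ln\pi_q(0)^2$. The right side of part (ii), divided by $\tau$, tends to $\nu_n=-\partial_\eta^2\ln\pi_q(0)^2$. Both derivatives are taken at $\eta=0$.

Let $\mathsf L_j$ be the Laguerre polynomials, for which $\mathsf L_j(0)=1$ and $\sum_{j\le q}\mathsf L_j=\mathsf L_q^{(1)}$. The quantity $R_q(\eta)=\sum_{j\le q}\pi_j(0;\eta)^2$ is the sum of all entries of the inverse Gram matrix of $\mathsf L_0,\dots,\mathsf L_q$. Expanding this inverse at $\eta=0$ gives
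$$R_q'=-\int_0^\infty\!\sqrt x\,\big(\mathsf L_q^{(1)}\big)^2e^{-x}dx,\qquad R_q''=2\sum_{j\le q}C_{qj}^2-(q+1),$$
where $C_{qj}=\int_0^\infty\sqrt x\,\mathsf L_q^{(1)}\mathsf L_j\,e^{-x}dx$. Since $\pi_q(0;0)^2=1$,
$$\delta_n=R'_{q-1}-R'_q,\qquad\nu_n=\delta_n^2-(R_q''-R_{q-1}'').\tag{21}$$

The Laguerre generating function shows that $-R_q'$ is the coefficient of $u^qv^q$ in
$$\Gamma(\tfrac32)(1-u)^{-1/2}(1-v)^{-1/2}(1-uv)^{-3/2}.$$
Likewise, $C_{qj}$ is the coefficient of $u^qv^j$ in the same expression multiplied by $1-v$.

Put $d_i=\binom{2i}i4^{-i}$, with $d_{-1}=0$, and $\phi(i)=\Gamma(i+\frac32)/i!$. Then $\phi(i)-\phi(i-1)=\Gamma(\frac32)d_i$ and $d_i=(\pi i)^{-1/2}[1+O(1/i)]$. We obtain
$$\delta_n=\Gamma(\tfrac32)\sum_{i=0}^qd_i^2\,d_{q-i}=\frac{\ln n+O(1)}{2\pi\sqrt n}.\tag{22}$$
With (20), this proves the second inequality of part (iii).

It remains to bound the last term of (21). With $r=q-j$ we have $C_{qj}=\sum_{i\le j}\phi(j-i)(d_i-d_{i-1})d_{i+r}$. Induction on $l$ gives
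$$\sum_{i\le l}(d_i-d_{i-1})\,d_{i+r}=\frac{2l+2r+1}{2r+1}\,d_l\,d_{l+r}.$$
Summation by parts then yields
$$C_{qj}=\frac{\varphi_j(r)}{2r+1},\qquad\varphi_j(r)=\sum_{l=0}^jd_l\,d_{j-l}\,\phi(r+l).$$

The numbers $d_ld_{j-l}$ form the law of the number $l_j$ of heads in $j$ tosses of a coin whose bias $\zeta$ has the arcsine distribution. So $\varphi_j(r)=\langle\phi(r+l_j)\rangle$. Write $i=r+l_{j-1}$. Since $\phi(i+1)-\phi(i)=\phi(i)/[2(i+1)]$,
$$\varphi_j-\varphi_{j-1}=\Big\langle\frac{\zeta\,\phi(i)}{2(i+1)}\Big\rangle,\qquad\varphi_j+\varphi_{j-1}\ge2\langle\phi(i)\rangle.$$
The Cauchy-Schwarz inequality gives, uniformly in $r$ and for $j\ge2$,
$$\varphi_j^2-\varphi_{j-1}^2\ge\Big\langle\frac{\sqrt\zeta\,\phi(i)}{\sqrt{i+1}}\Big\rangle^2\ge\frac4{\pi^2}-O\Big(\frac{\ln j}j\Big).$$
In the last step we used three facts: $\phi(i)/\sqrt{i+1}=1-O(1/(i+1))$; $\langle\sqrt\zeta\rangle=2/\pi$; and $\langle(i+1)^{-1}\mid\zeta\rangle\le\min\{1,1/(j\zeta)\}$.

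Finally, with $\varphi_{-1}=0$,
$$R_q''-R_{q-1}''=2\sum_{r=0}^q\frac{\varphi_{q-r}(r)^2-\varphi_{q-r-1}(r)^2}{(2r+1)^2}-1.$$
All terms of the sum are nonnegative. We keep those with $r\le q/2$ and use $\sum_{r\ge0}(2r+1)^{-2}=\pi^2/8$. The leading terms cancel, leaving $R_q''-R_{q-1}''\ge-O(\ln n/n)$. By (21) and (22),
$$\nu_n\le\frac{\ln^2n+O(\ln n)}{4\pi^2n}.$$
Together with part (ii), this completes the proof of the Theorem. ∎

## VII. Conclusions

We have determined the long-wavelength scaling of characteristic LVs in a scalar chaotic delayed map at weak coupling. The natural unit of height is $\sqrt{\tau/n}$, the roughness of the main LV over a length $\tau/n$. In this unit the width of the $n$th surface grows at most like $\ln n$, while its peak grows at least like $\ln n$. The roughness exponent is therefore zero, whereas $\gamma=1.2$ would require the value $0.1$. The result holds for every distribution of positive multipliers whose logarithm has finite, nonzero variance.

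Logarithms offer a plausible reading of the simulations. A single factor $\ln n$ in (4) would shift the apparent exponent by $1/\ln n$, which lies between $0.2$ and $0.3$ for $n$ between 32 and 128.

The scope of the proof has three limits. First, $\epsilon\to0$ is taken before $\tau\to\infty$, and the moments are those of the limiting surface; fixed coupling and the Mackey-Glass equation are not covered. Second, Eq. (4) leaves the power of the logarithm undetermined between 0 and 2. Third, backward LVs are not treated, because they pair the past with itself and the independence used in (7) is lost.
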